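\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}
\newtheorem{definition}{Definition}
\newtheorem{polyrule}{Rule}
\newenvironment{proofclaim}{\noindent\emph{Proof.}}{\hfill$\diamond$\par\medskip}

\newcommand{\TPE}{\textsc{Trivially Perfect Editing}}
\newcommand{\opt}{\operatorname{opt}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\sm}{\setminus}

\title{Kernels for \TPE:\\ linear time and near-linear total size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
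\TPE{} asks whether $k$ edge additions and deletions suffice to rid a graph of induced paths and cycles on four vertices. Dumas and Perez gave a polynomial-time kernel with $O(k^2)$ vertices, and hence $O(k^4)$ edges. We bring the total size of the kernel down to near-linear, and the time needed for kernelization down to linear. Our first kernel is an induced subgraph with $O(k)$ vertices. It is computed in deterministic time $O(n+m)$, together with a description of $O(k\log k)$ bits. Our second kernel has maximum degree four and $O(k\log^2k)$ vertices \emph{and edges}. Under standard assumptions, neither $o(k)$ vertices, nor $o(k)$ edges, nor $O(k^{1-\varepsilon})$ bits can be achieved. Both kernels start from a $50$-approximation algorithm that also runs in linear time.
\end{abstract}

\section{Introduction}

A graph is \emph{trivially perfect}, or \emph{quasi-threshold}, if it has no induced $P_4$ and no induced $C_4$. Such graphs describe hierarchies: they are exactly the graphs of the ancestor relation in rooted forests~\cite{Wolk,YCC}. For this reason, Nastos and Gao~\cite{NG} proposed to study communities in a network through a closest trivially perfect graph. The corresponding decision problem is the following.

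\begin{center}
\fbox{\parbox{0.92\textwidth}{\TPE\\
\textbf{Input:} A graph $G=(V,E)$ and a parameter $k\in\mathbb N$.\\
\textbf{Question:} Is $(V,E\sd F)$ trivially perfect for some set $F$ of at most $k$ vertex pairs?}}
\end{center}

A set $F$ such that $(V,E\sd F)$ is trivially perfect is an \emph{editing} of $G$, and it \emph{affects} the vertices that occur in its pairs. We write $\opt(G)$ for the minimum size of an editing, $n=|V|$ and $m=|E|$. We assume throughout that $k\ge2$.

\paragraph*{Parameterized complexity}
A \emph{kernel} is a polynomial-time algorithm that maps $(G,k)$ to an equivalent instance $(G',k')$ whose size and parameter are bounded by a function of $k$. As in~\cite{DP18}, it is \emph{proper} if $k'\le k$. Kernels for graph problems are usually compared by their number of vertices. The number of edges, or of bits, may be quadratically larger. For \textsc{Vertex Cover} this gap is unavoidable: $2k$ vertices suffice, but $O(k^{2-\varepsilon})$ bits do not unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$~\cite{DvM}.

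\paragraph*{Related work}
\TPE{} is NP-complete~\cite{NG} and fixed-parameter tractable~\cite{Cai}. Drange and Pilipczuk~\cite{DP18} found a kernel with $O(k^7)$ vertices, and ruled out time $2^{o(k)}n^{O(1)}$ under the Exponential Time Hypothesis (ETH). Dumas, Perez and Todinca~\cite{DPT} lowered the bound to $O(k^3)$ by reducing structures called \emph{combs}. To our knowledge, the best published bound is the following.

\begin{theorem}[Dumas and Perez~\cite{DuP}]\label{thm:old}
\TPE{} and its deletion and completion variants have proper kernels with $O(k^2)$ vertices.
\end{theorem}

The completion case was known earlier~\cite{BBC}. For the total size, Theorem~\ref{thm:old} gives $O(k^4)$ edges or bits. Recently, Tian, Pan and Xiao~\cite{TPX} obtained small vertex-kernels for several $H$-free modification problems by encoding a verification procedure as a graph. For instance, they get $O(k\log^2k)$ vertices when $H=P_4$, with an output parameter that may exceed $k$.

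\paragraph*{Our contribution}
We improve the editing case of Theorem~\ref{thm:old} in running time and in total size, as well as in the number of vertices. Running times refer to the word RAM, with graphs given by adjacency lists. All our algorithms are deterministic.

\begin{theorem}\label{thm:linear}
Given $G$, one can compute in time $O(n+m)$ a set $X\subseteq V$ such that $|X|\le3200\opt(G)$, $\opt(G[X])=\opt(G)$, and every minimum editing of $G$ affects only vertices of $X$.

Moreover, \TPE{} has a proper kernel with at most $3200k$ vertices that runs in time $O(n+m)$ and also outputs a description of the reduced instance in $O(k\log k)$ bits.
\end{theorem}

The reduced graph may still have $\Theta(k^2)$ edges. Our second kernel avoids this, at the price of not being proper.

\begin{theorem}\label{thm:sparse}
\TPE{} has a kernel whose output has maximum degree at most $4$, $O(k\log^2k)$ vertices and edges, and parameter $O(k\log^2k)$.
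\end{theorem}

Under ETH, the vertex bound of Theorem~\ref{thm:linear} is optimal up to a constant factor, and the edge bound of Theorem~\ref{thm:sparse} is optimal up to the factor $\log^2k$ (Proposition~\ref{prop:lower}). Both theorems rest on the following result.

\begin{theorem}\label{thm:approx}
An editing of $G$ of size at most $50\opt(G)$, and a rooted forest representing the edited graph, can be computed in time $O(n+m)$.
\end{theorem}

Like the heuristic of Brandes et al.~\cite{BHSW}, this algorithm builds a forest by treating vertices in order of decreasing degree. The guarantee comes from giving each untreated vertex a tentative position, which drifts slowly towards the positions of similar vertices.

For the kernel, we take from~\cite{DuP} the idea of using unaffected vertices as anchors between which a solution can be rebuilt, and from~\cite{DPT} the division of a comb into shaft and teeth. In~\cite{DuP}, up to $\Theta(k)$ vertices are kept in each comb, enough to withstand the whole budget. Here each pair of the approximate editing pays for a constant number of nearby vertices, and we show that this is enough.

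\paragraph*{Outline}
Section~\ref{sec:prelim} fixes notation. Theorems~\ref{thm:approx}, \ref{thm:linear} and~\ref{thm:sparse} are proved in Sections~\ref{sec:approx}, \ref{sec:rule} and~\ref{sec:sparse}, respectively. Section~\ref{sec:variants} discusses deletion and completion, and Section~\ref{sec:conclusion} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

We write $N[v]$ for the closed neighborhood of $v$. A \emph{critical clique} is a maximal set of vertices with the same closed neighborhood.

\paragraph*{Forests, stems and grafting}
All forests are rooted, with the roots on top. In a forest $T$, we denote by $A(v)$ and $D(v)$ the sets of ancestors and of descendants of $v$. \emph{Both contain $v$.} Two vertices are \emph{comparable} if one is an ancestor of the other. The \emph{closure} $\cl(T)$ is the graph whose edges are the pairs of distinct comparable vertices. The trivially perfect graphs are the closures of forests~\cite{Wolk,YCC}. For a forest $T$ on $Y\subseteq V$ we put
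\[
\cost(T)=|E(G[Y])\sd E(\cl(T))|,
\]
so that $\opt(G[Y])$ is the minimum cost of a forest on $Y$. By $T[Z]$ we mean the forest obtained by restricting the ancestor relation to $Z$. A \emph{stem} of $T$ is either the empty set or a set $A(v)$. The following facts are immediate and will be used freely.

\begin{observation}\label{obs:forest}
Let $T$ be a forest, and take neighborhoods in $\cl(T)$.
\begin{enumerate}[(a)]
\item $N[v]=A(v)\cup D(v)$. If $u\in A(v)$, then $N[v]\subseteq N[u]$.
\item If $u$ and $v$ are incomparable, then $N[u]\cap N[v]=A(u)\cap A(v)$, and this set is a stem.
\item $\cl(T[Z])=\cl(T)[Z]$. If $P$ is a stem of $T$, then $P\cap Z$ is a stem of $T[Z]$.
\item A critical clique of $\cl(T)$ is a downward path in which every vertex but the last has exactly one child. Permuting the vertices of this path does not change the closure.
\end{enumerate}
\end{observation}

To \emph{graft} a forest $T_2$ on a stem $P$ of a disjoint forest $T_1$ is to make the roots of $T_2$ children of the lowest vertex of $P$. If $P=\emptyset$, they remain roots. In the new closure, every vertex of $T_2$ has exactly $P$ as its set of neighbors in $T_1$.

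\paragraph*{Medians}
Place some pebbles on the nodes of a tree $\mathcal T$. A node $x$ is a \emph{median} if no component of $\mathcal T-x$ holds more than half of the pebbles. As is well known, the medians are the nodes that minimize the sum of the distances to the pebbles. A \emph{step towards $z$} fixes $z$ and sends every other node to its neighbor on the path to $z$. Applying it to two nodes does not increase their distance.

\paragraph*{Data structures}
Besides linear-time selection~\cite{BFPRT}, we need the following tools.

\begin{proposition}\label{prop:ds}
In each of the following settings, the operations take constant amortized time.
\begin{enumerate}[(a)]
\item In a growing rooted tree: add a leaf, find the ancestor of a node at a given depth~\cite{AH}, and find the lowest common ancestor of two nodes~\cite{CH}.
\item In a fixed forest, after linear preprocessing: mark a vertex, and find the lowest unmarked ancestor of a vertex~\cite{GT}.
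\end{enumerate}
\end{proposition}

\section{A linear-time approximation}\label{sec:approx}

Order $V$ by non-increasing degree in $G$, breaking ties arbitrarily. A forest on $V$ is \emph{sorted} if every vertex precedes its proper descendants in this order.

\subsection{Sorted forests}

\begin{lemma}\label{lem:sorted}
There is a sorted forest $T^\circ$ with $\cost(T^\circ)\le5\opt(G)$.
\end{lemma}

\begin{proof}
Take an optimal forest $T^*$. Ancestors, neighborhoods and the degree function $d$ refer to $T^*$ and its closure, while $d_G$ is the degree in $G$. Note that $\sum_v|d(v)-d_G(v)|\le2\opt(G)$.

For every non-leaf $x$, choose a \emph{heavy} child $x'$ with $d(x')$ maximum, and put $\tau(x)=(d(x)+d(x'))/2$. For a leaf $x$, put $\tau(x)=-1$. Let $h(v)$ be the leaf reached from $v$ by following heavy children. Let $\varphi(v)$ be the highest ancestor $x$ of $h(v)$ with $d_G(v)>\tau(x)$.

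Define $T^\circ$ by making $u$ a proper ancestor of $v$ when $\varphi(u)$ is a proper ancestor of $\varphi(v)$, or when $\varphi(u)=\varphi(v)$ and $u$ precedes $v$. In the first case $d_G(v)\le\tau(\varphi(u))<d_G(u)$. Hence $T^\circ$ is sorted.

The vertices $v$ and $x=\varphi(v)$ are comparable. If $x$ is strictly above $v$, then $d_G(v)>\tau(x)\ge(d(x)+d(v))/2$. If $x$ is strictly below $v$, then it is the heavy child of its parent $y\in D(v)$, and $d_G(v)\le\tau(y)\le(d(v)+d(x))/2$. In all cases,
\begin{equation}\label{eq:shift}
|N[v]\sd N[\varphi(v)]|=|d(v)-d(\varphi(v))|\le2\,|d(v)-d_G(v)|.
\end{equation}

Consider a pair $uv$ on which $\cl(T^*)$ and $\cl(T^\circ)$ differ. Then $h(u)\ne h(v)$, since otherwise $uv$ is an edge of both. Let $P=A(h(u))\cap A(h(v))$. An ancestor of $h(u)$ and an ancestor of $h(v)$ are comparable if and only if at least one of them lies in $P$. Moreover, $u$ and $v$ are not both in $P$, for their heavy paths would then meet and end in the same leaf. There are two cases.
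\begin{itemize}
\item The vertices $u,v$ are comparable and $\varphi(u),\varphi(v)$ are not. Say $u\notin P$. Since $\varphi(v)\notin P$, we have $u\in N[v]\sm N[\varphi(v)]$.
\item The vertices $\varphi(u),\varphi(v)$ are comparable and $u,v$ are not. Say $\varphi(v)\in P$. Then $u\in N[\varphi(v)]\sm N[v]$.
\end{itemize}
Summing~\eqref{eq:shift} over $v$ shows that the two closures differ on at most $4\opt(G)$ pairs.
\end{proof}

\subsection{Moving pebbles}

The algorithm grows a tree $\mathcal T$ from an artificial root $\rho$. Every vertex $w$ owns a pebble placed on a node $p(w)$ of $\mathcal T$, initially $\rho$. A median of a set of vertices means a median of their pebbles. The vertices are processed in order, and the round of $v$ is as follows.

\begin{enumerate}
\item Let $S$ be the set of neighbors of $v$ in $G$ that come after $v$. Let $x$ be a median of $S$, with $x=p(v)$ if $S=\emptyset$. Put $\delta=\dist(p(v),x)$ and $q=|\{w\in S:p(w)\ne x\}|$.
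\item Move every pebble of $S$ one step towards $x$.
\item If $\delta+2q\le|S|$, add $v$ to $\mathcal T$ as a child of $x$ and move every pebble of $S$ one step towards $v$. We then say that $v$ \emph{jumps}. Otherwise, add $v$ as a child of $p(v)$.
\item Put the pebble of $v$ on the parent of $v$, where it stays.
\end{enumerate}
The output is the forest $T=\mathcal T-\rho$.

\begin{lemma}\label{lem:pebbles}
For every sorted forest $T^\circ$, we have $\cost(T)\le10\cost(T^\circ)$.
\end{lemma}

\begin{proof}
For a vertex $w$, compare the set of its processed neighbors that precede it with the set of ancestors of $p(w)$ other than $\rho$. The \emph{debt} is the sum, over all $w$, of the size of the symmetric difference of these two sets. It is $0$ initially and $\cost(T)$ at the end. One step of one pebble changes it by at most $1$.

For $K\subseteq V$, let $\Phi(K)=\min_y\sum_{w\in K}\dist(p(w),y)$, where $y$ ranges over the nodes of $\mathcal T$. We use three properties of $\Phi$:
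\begin{itemize}
\item $\Phi(K_1)+\Phi(K_2)\le\Phi(K_1\cup K_2)$ for disjoint sets $K_1,K_2$;
\item one step of one pebble changes $\Phi(K)$ by at most $1$;
\item $\Phi(K)$ does not increase when a leaf is added to $\mathcal T$, or when all pebbles of $K$ take a step towards the same node (let $y$ take that step too).
\end{itemize}
The \emph{potential} $\Psi$ is the sum of $\Phi$ over the trees of the forest that $T^\circ$ induces on the unprocessed vertices. It is $0$ initially and at the end.

Fix the round of $v$. Let $K$ be the set of proper descendants of $v$ in $T^\circ$, and let $f=|S\sd K|$. Since $T^\circ$ is sorted, $K\cup\{v\}$ is one of the trees contributing to $\Psi$, and the values of $f$ over all rounds add up to $\cost(T^\circ)$. Let $g=\Phi(K\cup\{v\})-\Phi(K)\ge0$, evaluated at the start of the round.

For a component $B$ of $\mathcal T-x$ and a set $Z\subseteq V$, let $e_B(Z)$ be the number of pebbles of $Z$ inside $B$ minus the number outside $B$, again at the start of the round. We have
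\begin{equation}\label{eq:excess}
e_B(K)\le e_B(S)+f\qquad\text{and}\qquad e_B(S)\le\min\{0,\ 2q-|S|\}.
\end{equation}

\begin{claim}\label{cl:debt}
The debt increases by at most $g+3q+f$.
\end{claim}

\begin{proofclaim}
Suppose that $v$ jumps. Then $v$ contributes at most $\delta$. A vertex of $S$ whose pebble starts on $x$ contributes nothing, as $v$ enters both of its sets. Every other vertex of $S$ contributes at most $3$, for one new neighbor and two steps. The total is at most $\delta+3q$. If $v$ does not jump, the total is at most $|S|+q$. By the test in Step~3, the increase is at most $\min\{\delta+3q,\ |S|+q\}$.

If $x$ is a median of $K\cup\{v\}$, then $\Phi(K\cup\{v\})\ge\delta+\Phi(K)$, so $\delta\le g$ and we are done. Otherwise some component $B$ has $e_B(K\cup\{v\})\ge1$, hence $e_B(K)\ge0$. Now~\eqref{eq:excess} gives $|S|\le2q+f$, that is, $|S|+q\le3q+f$.
\end{proofclaim}

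\begin{claim}\label{cl:potential}
The potential decreases by at least $g+q-3f$.
\end{claim}

\begin{proofclaim}
Imagine that Steps~2 and~3 move the pebbles of $K$ instead of those of $S$, everything else being unchanged. Let $\gamma$ be the resulting decrease of $\Phi(K)$ in Step~2. Neither Step~3 nor the splitting of $K$ into trees increases the potential. So in the imaginary round, $\Psi$ decreases by at least $g+\gamma$.

Initially, let $K$ have $a$ pebbles on $x$ and $b$ pebbles elsewhere. Then $a\ge|S|-q-f$ and $b\ge q-f$. If $x$ is a median of $K$, then $\gamma\ge b\ge q-f$. Otherwise a component $B$ of $\mathcal T-x$ holds $c>|K|/2$ pebbles of $K$, and contains a median $y$ of $K$. Let $y$ step towards $x$ together with the pebbles. Its distance to a pebble from $B$ does not increase, its distance to a pebble on $x$ drops by $1$, and its distance to any other pebble drops by $2$. Therefore
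\[
\gamma\ \ge\ a+2(b-c)\ =\ b-e_B(K).
\]
This gives $\gamma\ge a$, and also $\gamma\ge q-2f$ by~\eqref{eq:excess}. In both situations, then, $\gamma\ge q-2f$. If $v$ jumps, we have $|S|-q\ge q$, and so even $\gamma\ge q-f$.

The real and imaginary outcomes differ only in the $f$ pebbles of $S\sd K$. Each is displaced by at most two steps if $v$ jumps, and by at most one step otherwise. Either way, the real decrease is at least $g+q-3f$.
\end{proofclaim}

As $g+3q+f\le3(g+q-3f)+10f$, the debt plus $3\Psi$ increases by at most $10f$ in the round. Summing over all rounds proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
The ratio follows from Lemmas~\ref{lem:sorted} and~\ref{lem:pebbles}. The vertex order is found by bucket sort. Order the children of each node of $\mathcal T$ by insertion time. By Proposition~\ref{prop:ds}(a), distances, steps and comparisons in preorder take constant amortized time.

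To find a median of $s\ge1$ pebbles, select the position $z$ of the pebble of rank $\lceil s/2\rceil$ in preorder. The lowest node whose subtree holds more than $s/2$ pebbles is a median. It is an ancestor of $z$, because subtrees are intervals in preorder. Hence it is the $(\lfloor s/2\rfloor+1)$-th deepest of the $s$ nodes $\operatorname{lca}(z,p(w))$, $w\in S$, and a second selection finds it. A round thus takes time $O(|S|+1)$.

Finally, $\opt(G)\le m$, so $\cl(T)$ has at most $51m$ edges. We list them and compare them with $E$ to obtain the editing in time $O(n+m)$.
\end{proof}

\section{The reduction rule}\label{sec:rule}

In this section $T$ is any forest on $V$, $H=\cl(T)$ and $F=E\sd E(H)$. The notation $A(\cdot)$, $D(\cdot)$ and all forest terminology refer to $T$ unless another forest is named. Let $\mu(v)$ be the number of pairs of $F$ that contain $v$. We extend vertex weights additively to sets, so that $\mu(V)=2|F|$.

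\subsection{Marking vertices}

We mark two sets $L$ and $M$. The first protects teeth and the second protects shafts, in the sense of the following forest analogue of a comb.

\begin{definition}[Segment]
A \emph{segment} with top $t$, \emph{shaft} $C$ and \emph{teeth} $R$ is a pair $(C,R)$ of one of two forms:
\begin{itemize}
\item $C$ is empty or a downward path starting at $t$, and $R=D(t)\sm C$;
\item $C$ is the path from $t$ to some $b\in D(t)$, and $R=D(t)\sm(C\cup D(b))$.
\end{itemize}
\end{definition}

In both forms, $R$ is closed under taking descendants.

\paragraph*{Marking teeth}
Order the roots, and the children of every vertex, from left to right. Start with $L=\emptyset$. The set $L$ will stay closed under taking descendants, so $T-L$ is an ordered forest. For every $x\in V$, perform the following \emph{round} $4\mu(x)$ times.
\begin{quote}
If $A(x)\subseteq L$, do nothing. Otherwise let $x'$ be the lowest ancestor of $x$ outside $L$. In the left-to-right list of the leaves of $T-L$, those in $D(x')$ form an interval. Add to $L$ the first and last leaves of this interval, as well as the leaf just before it and the leaf just after it, if they exist.
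\end{quote}
There are $8|F|$ rounds, so in the end $|L|\le32|F|$.

\begin{lemma}\label{lem:markteeth}
If $(C,R)$ is a segment and $R\not\subseteq L$, then $|R\cap L|\ge4\mu(C\cup R)$.
\end{lemma}

\begin{proof}
We show that every round of a vertex $x\in C\cup R$ adds a new vertex of $R$ to $L$. At the start of this round, $T-L$ contains a vertex of $R$. Hence it contains the top $t$ and has a leaf in $R$. In particular $x'\in C\cup R$. Let $I$ and $I'\subseteq I$ be the intervals of leaves of $T-L$ in $D(t)$ and $D(x')$, respectively.

If $x'\in R$, then $I'\subseteq R$ and we are done. Suppose that $x'\in C$, and let $J=I\sm R$. If the segment has the second form and $b\notin L$, then $J$ is the set of leaves in $D(b)$. Otherwise $J$ is empty or consists of the lowest vertex of $C\sm L$. In all cases $J$ is an interval with $J\subseteq I'$ and $J\ne I$. If $I'\ne J$, then an end of $I'$ lies in $R$. If $I'=J$, then a leaf next to $I'$ lies in $I\sm J\subseteq R$.
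\end{proof}

\paragraph*{Marking shafts}
From now on $L$ is final, and $T_0=T-L$. A \emph{branch} is a maximal downward path of $T_0$ in which every vertex but the last has exactly one child in $T_0$. The branches partition $V\sm L$. The \emph{block} of $x\in V\sm L$ consists of $x$ and the sets $D(y)$ for the children $y\in L$ of $x$. Blocks are pairwise disjoint. For $S\subseteq V\sm L$, let $\widehat S$ be the union of the blocks of its vertices, and put $\nu(S)=\mu(\widehat S)$.

Start with $M=\emptyset$. A \emph{token} follows a prescribed route in $T_0$, adds to $M$ the first vertex of the route that is not yet in $M$, if any, and stops. We release the following tokens one after another, in any order.
\begin{enumerate}[(T1)]
\item For each $x\in V\sm L$, $4\nu(x)$ tokens start at $x$ and go up to the root.
\item For each $x\in V\sm L$, $4\nu(x)$ tokens start just below $x$ on its branch and go down the branch.
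\item For each branch $\beta$, $4\nu(\beta)$ tokens start at the top of $\beta$ and go down $\beta$.
\item For each branch $\beta$, $4\nu(\beta)$ tokens start at the parent of the top of $\beta$ and go up to the root.
\end{enumerate}
A route is empty if its starting vertex does not exist. There are at most $8|F|$ tokens of each kind, so $|M|\le32|F|$.

\begin{observation}\label{obs:token}
If $v\notin M$ in the end, then every token whose route contains $v$ marks a vertex that comes before $v$ on this route. Distinct tokens mark distinct vertices.
\end{observation}

Let $X=L\cup M$. Then $|X|\le64|F|$, and by (T1) the set $X$ contains every vertex affected by $F$. Our only rule is applied once.

\begin{polyrule}\label{rule}
Replace $G$ by $G[X]$.
\end{polyrule}

\begin{lemma}\label{lem:safe}
Rule~\ref{rule} is safe: $\opt(G[X])=\opt(G)$. Furthermore, every minimum editing of $G$ affects only vertices of $X$.
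\end{lemma}

The proof takes up the next three subsections.

\subsection{Partial solutions}

A \emph{partial solution} is a forest $T'$ on a set $Y$ with $X\subseteq Y\subseteq V$. It is \emph{extremal} if it has minimum cost among all partial solutions and, subject to this, $|Y|$ is maximum. Its \emph{disagreements} are the pairs in $\Gamma=E(H[Y])\sd E(\cl(T'))$. Since all pairs of $F$ lie in $Y$, the editing of $G[Y]$ given by $T'$ is $F\sd\Gamma$, and
\begin{equation}\label{eq:cost}
\cost(T')=|F|+|\Gamma|-2|F\cap\Gamma|.
\end{equation}

Fix an extremal partial solution $T'$ on $Y$, with closure $H'$ and disagreements $\Gamma$. Let $\Gamma(S)$ be the set of disagreements that meet $S$. A vertex is \emph{stable} if it belongs to $Y$ and to no disagreement. Thus a stable vertex $u$ satisfies $N_{H'}[u]=N_H[u]\cap Y$. Our goal is to prove that all vertices outside $X$ are stable. Every contradiction will come from the next lemma.

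\begin{lemma}\label{lem:exchange}
Let $S\subseteq V$ contain no stable vertex, let $v\in S$ and let $Z\subseteq V$. Let $T''$ be a partial solution whose vertex set contains $Y\cup S$, with disagreements $\Gamma''$. Then the following conditions cannot all hold:
\begin{enumerate}[(i)]
\item $|\Gamma''|\le|\Gamma|-|\Gamma(S)|$;
\item every pair of $\Gamma\sm\Gamma''$ meets $Z$;
\item $|(S\sm\{v\})\cap X|\ge4\mu(Z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose they do. Every vertex of $S\cap Y$ lies in a disagreement, so $|\Gamma(S)|\ge|S\cap Y|/2$. By (ii), $|F\cap\Gamma''|\ge|F\cap\Gamma|-\mu(Z)$. With (i) and~\eqref{eq:cost} we get
\[
\cost(T'')\le\cost(T')-|S\cap Y|/2+2\mu(Z).
\]
By (iii) the cost does not increase, and it decreases if $v\in Y$. If $v\notin Y$, the vertex set grows. Both outcomes contradict extremality.
\end{proof}

A vertex of $V$ is \emph{supported} if it has a stable descendant. A \emph{fork} is a vertex with at least two supported children.

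\begin{observation}\label{obs:fork}
If $b$ is a fork, then $A(b)\cap Y$ is a stem of $T'$.
\end{observation}

\begin{proof}
Take stable descendants of two different children of $b$. In $H'$ they are non-adjacent, and their common neighborhood is $A(b)\cap Y$. Apply Observation~\ref{obs:forest}(b) to $T'$.
\end{proof}

\subsection{Rebuilding teeth}

\begin{lemma}\label{lem:supported}
Every vertex outside $L$ is supported.
\end{lemma}

\begin{proof}
Suppose that $v\notin L$ is not supported. Let $t$ be the highest ancestor of $v$ such that the path from $t$ to $v$ contains no fork, and let $P=A(t)\sm\{t\}$. Either $t$ is a root or its parent is a fork, so $P\cap Y$ is a stem of $T'$.

We will find a segment $(C,R)$ with top $t$ such that $R$ contains $v$ and no stable vertex. For $S=R$ and $Z=C\cup R$, condition (iii) of Lemma~\ref{lem:exchange} then follows from Lemma~\ref{lem:markteeth}. It remains to build $T''$ satisfying (i) and (ii).

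\medskip\noindent\emph{Case 1: $D(t)$ contains no fork.}
The set $C$ of supported vertices of $D(t)$ is empty or a downward path from $t$. Put $R=D(t)\sm C$. Obtain $T''$ by grafting $T[D(t)]$ on the stem $P\cap Y$ of $T'[Y\sm D(t)]$. Then $\Gamma''=\Gamma\sm\Gamma(Z)$, which gives (i) and (ii).

\medskip\noindent\emph{Case 2: $D(t)$ contains a fork.}
Walk down from $t$ through supported vertices until the first fork $b$. Let $C$ be this path and $R=D(t)\sm(C\cup D(b))$. No vertex of $R$ is supported. We have $v\notin C$ as $v$ is not supported, and $v\notin D(b)$ by the choice of $t$. So $v\in R$.

Both $P\cap Y$ and $A(b)\cap Y=(P\cup C)\cap Y$ are stems of $T'[Y\sm R]$. The vertices of $C\cap Y$ therefore occupy a downward path of this forest. Permute them into their order in $T$, leaving the shape of the forest and the places of all other vertices unchanged. Now $A(c)\cap Y$ is a stem for every $c\in C$. Graft each tree of $T[R]$ on $A(c)\cap Y$, where $c$ is the parent of its root in $T$. This yields a forest $T''$ on $Y\cup R$.

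No pair of $\Gamma''$ meets $R$. Among the other pairs, only those between $C\cap Y$ and a vertex $y\in Y\sm Z$ can have changed, which gives (ii). The permutation preserves the number of neighbors of $y$ in $C\cap Y$. In $H$, the vertex $y$ is adjacent to all of $C$ or to none of it. Hence the number of disagreements between $y$ and $C\cap Y$ is also preserved. Thus $|\Gamma''|=|\Gamma|-|\Gamma(R)|$, which is (i).
\end{proof}

In particular, every vertex with at least two children in $T_0$ is a fork.

\subsection{Rebuilding shafts}

\begin{lemma}\label{lem:stable}
Every vertex outside $X$ is stable.
\end{lemma}

\begin{proof}
Suppose that $v\notin X$ is not stable. Let $\beta$ be its branch, with top $t$ and bottom $b$. By Lemma~\ref{lem:supported}, $t$ is a root or a child of a fork, and $b$ is a leaf of $T_0$ or a fork.

\medskip\noindent\emph{Case 1: $\beta$ has a stable vertex above $v$, and either $\beta$ has a stable vertex below $v$ or $b$ is a leaf of $T_0$.}

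Let $u$ be the closest stable vertex above $v$ on $\beta$. Let $u'$ be the closest stable vertex below $v$ on $\beta$. If there is none, let $u'\in L$ be a stable descendant of $b$, which exists by Lemma~\ref{lem:supported}. Put
\[
Z=D(u)\sm(D(u')\cup\{u\}),\qquad C=Z\cap A(u'),\qquad R=Z\sm C,\qquad S=Z\cap\beta .
\]
Then $v\in S\subseteq C$, the set $S$ has no stable vertex, and $R\subseteq L\subseteq Y$. The set $Z$ is covered by the blocks of the vertices $x\in S\cup\{u\}$. For each such $x$, consider its tokens (T2) if $x$ is strictly above $v$, and its tokens (T1) otherwise. By Observation~\ref{obs:token}, they all mark vertices of $S\sm\{v\}$. This proves (iii).

In $H'[Y\sm Z]$, both $u$ and $u'$ have closed neighborhood $(A(u)\cup D(u'))\cap Y$. Let $Q$ be their critical clique in this graph. Using Observation~\ref{obs:forest}(d), reorder the path $Q$ of $T'[Y\sm Z]$ as follows: first $Q\cap A(u)$, ending with $u$, then $u'$, then the rest. Now $u'$ is the only child of $u$. Replace the forest edge $uu'$ by the tree $T[Z\cup\{u,u'\}]$, in which $u$ is the root and $u'$ is a leaf. Call the result $T''$.

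Pairs disjoint from $Z$ are as in $H'$. Pairs inside $Z$ and pairs meeting $C$ are as in $H$. It remains to consider a pair $rz$ with $r\in R$ and $z\in Y\sm Z$. In $H'$, the vertex $r$ is adjacent to $u$ and not to $u'$. There are four possible positions of $z$ in $T'[Y\sm Z]$.
\begin{itemize}
\item If $z\in Q$, then $rz$ is an edge of $\cl(T'')$ exactly when $z\in A(u)$, as in $H$.
\item If $z$ is incomparable with $u$, then $z\notin N_H[u]$. So $rz$ is a non-edge of both $\cl(T'')$ and $H$.
\item If $z$ is above $Q$, then $N_{H'}[u]\subseteq N_{H'}[z]$. So $rz$ is an edge of both $\cl(T'')$ and $H'$.
\item If $z$ is below $Q$, then $N_{H'}[z]\subseteq N_{H'}[u']$. So $rz$ is a non-edge of both $\cl(T'')$ and $H'$.
\end{itemize}
Hence $\Gamma\sm\Gamma(Z)\subseteq\Gamma''\subseteq\Gamma\sm\Gamma(C)$. Conditions (i) and (ii) hold, contradicting Lemma~\ref{lem:exchange}.

\medskip\noindent\emph{Case 2: otherwise.}

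If $\beta$ has no stable vertex above $v$, put $s=t$ and $P'=A(t)\sm\{t\}$. If it has one, then it has none below $v$ and $b$ is a fork; in that event put $s=v$ and $P'=A(b)$. Either way, $P'\cap Y$ is a stem of $T'$ by Observation~\ref{obs:fork}, and $P'\cap D(s)$ has no stable vertex. Let $P=P'\sm D(s)=A(s)\sm\{s\}$. Then $P\cap Y$ is a stem of $T'[Y\sm D(s)]$.

Let $S$ be the set of vertices $x\in D(s)\sm L$ such that the path from $s$ to $x$ has no stable vertex. It contains $v$. Let $u_1,\dots,u_p$, with $p\ge0$, be the stable vertices of $T_0$ whose parent is in $S$. The sets $\widehat S,D(u_1),\dots,D(u_p)$ partition $D(s)$. Let $\mathcal B$ be the set of branches other than $\beta$ that meet $S\cup\{u_1,\dots,u_p\}$, and put
\[
Z=\widehat{\beta\cap D(s)}\ \cup\ \bigcup_{\beta'\in\mathcal B}\widehat{\beta'}\ \supseteq\ \widehat S .
\]

For $\beta'\in\mathcal B$, the parent of the top of $\beta'$ lies in $S\cap D(v)$. So the tokens (T4) of $\beta'$ mark vertices of $S\sm\{v\}$. If $s=t$, so do the tokens (T3) of $\beta$. If $s\ne t$, so do the tokens (T1) of the vertices of $\beta\cap D(s)$. These are $4\mu(Z)$ tokens in all, which proves (iii).

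To build $T''$, graft $T[\widehat S]$ on the stem $P\cap Y$ of $T'[Y\sm D(s)]$. Then, for each $i$, graft $T'[D(u_i)\cap Y]$ on the stem that ends at the parent of $u_i$ in $T$. Pairs inside $Y\sm D(s)$, or inside one set $D(u_i)\cap Y$, are as in $H'$. All other pairs are as in $H$. Hence $\Gamma''\subseteq\Gamma\sm\Gamma(S)$, which gives (i).

For (ii), take a pair of $\Gamma\sm\Gamma''$ that avoids $\widehat S$. It has the form $zy$ with $z\in D(u_i)$ and $y\notin D(u_i)$ for some $i$. We show that $z\in Z$.

Suppose that $y\in P$. Then $y$ is adjacent to $u_i$ in $H'$, and lies in the stem $P'\cap Y$ of $T'$, which avoids $u_i$. So $y$ is an ancestor of $u_i$ in $T'$, and $z\in N_{H'}[u_i]\subseteq N_{H'}[y]$. Thus $zy$ is an edge of both $H$ and $H'$, which is impossible.

Therefore $y\notin P$, and $y$ is adjacent in $H$ to neither $z$ nor $u_i$. In $H'$, the vertex $y$ is then adjacent to $z$ but not to $u_i$. Since $z\in N_{H'}[u_i]$, it follows that $z$ is an ancestor of $u_i$ in $T'$. Consequently $z$ is adjacent to every stable vertex of $D(u_i)$ in $H'$, and hence in $H$. Let $b_i$ be the bottom of the branch of $u_i$. If $b_i$ is a leaf of $T_0$, then $D(u_i)\subseteq Z$. Otherwise $b_i$ is a fork, and $z$ is comparable to stable descendants of two of its children. Then $z\in A(b_i)\cap D(u_i)\subseteq Z$. This proves (ii), and Lemma~\ref{lem:exchange} is contradicted again.
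\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:safe}]
By Lemma~\ref{lem:stable}, an extremal partial solution has vertex set $V$. Its cost is at most $\opt(G[X])$, so $\opt(G)\le\opt(G[X])$. The reverse inequality holds by Observation~\ref{obs:forest}(c).

It follows that every optimal forest on $V$ is extremal. By Lemma~\ref{lem:stable}, its disagreements $\Gamma$ lie inside $X$. So does its editing $F\sd\Gamma$.
\end{proof}

\subsection{Reducing the graph in linear time}

\begin{lemma}\label{lem:time}
Given $T$ and $F$, the set $X$ can be computed in time $O(n+|F|)$.
\end{lemma}

\begin{proof}
While computing $L$, keep the leaves of $T-L$ in a doubly linked list, and count the remaining children of each vertex. A leaf that enters $L$ is replaced in the list by its parent if it was the last remaining child, and is unlinked otherwise.

The vertex $x'$ is found by Proposition~\ref{prop:ds}(b). The first leaf of $T-L$ in $D(x')$ is the first vertex of $D(x')\sm L$ in postorder. Since $D(x')$ is an interval in postorder, the same data structure finds this leaf when applied to the postorder viewed as a path. The last leaf is found likewise from the postorder of the mirror image of $T$. Thus each of the $8|F|$ rounds takes constant amortized time.

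The branches and the weights $\nu$ are computed in time $O(n)$. Each token is one query to the data structure, built on $T_0$ for upward routes and on the reversed branches for downward routes.
\end{proof}

\begin{observation}\label{obs:encode}
Given a forest of cost $c$ for a graph on $r\ge2$ vertices, the graph can be described up to isomorphism with $O(r+c\log r)$ bits.
\end{observation}

\begin{proof}
Write the forest as a word of $2r$ parentheses, and each edited pair as two preorder numbers.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Take $T$ and $F$ from Theorem~\ref{thm:approx}. Then $|X|\le64|F|\le3200\opt(G)$, and Lemmas~\ref{lem:safe} and~\ref{lem:time} give the first statement.

If $|F|>50k$, the kernel returns the no-instance $(P_4,0)$. Otherwise it returns $(G[X],k)$, which has at most $3200k$ vertices. The forest $T[X]$ has cost $|F|\le50k$, so Observation~\ref{obs:encode} yields a description of $O(k\log k)$ bits, which is written in linear time.
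\end{proof}

\section{Reducing the number of edges}\label{sec:sparse}

To obtain a sparse instance, we encode a procedure that verifies a solution. Re-encoding a verifier is also the approach of~\cite{TPX}, where it serves to save vertices. To save edges, we need a verifier that never lists the edges of $G[X]$ or of the solution. We return to graphs through the reduction behind the ETH lower bound of Drange and Pilipczuk.

\begin{proposition}[\cite{DP18}]\label{prop:sat}
A $3$-CNF formula with $s$ clauses can be transformed in polynomial time into an instance of \TPE{} that is positive if and only if the formula is satisfiable, and that has maximum degree at most $4$, $O(s)$ vertices and parameter $O(s)$.
\end{proposition}

Let $(G,k)$ be the output of Theorem~\ref{thm:linear}. We may assume that $G$ has $O(k)$ vertices and is given by a forest $T$, with closure $H$, and a set $F=E\sd E(H)$ of at most $50k$ pairs.

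By a \emph{verifier} we mean a fixed nondeterministic program with random-access memory and a constant number of registers. Its words have $O(\log k)$ bits. In one step it may add, subtract, compare and branch, read, write, or guess a word.

\begin{lemma}\label{lem:verifier}
There is a verifier that, given $T$, $F$ and $k$, runs for $O(k)$ steps and has an accepting run if and only if $\opt(G)\le k$.
\end{lemma}

\begin{proof}
The verifier guesses a forest $T'$ on $V$ as a sequence of parentheses labeled by vertices. With a stack and an array, it checks that the sequence is well nested and opens and closes each vertex exactly once. It records the positions $\ell(v)<r(v)$ of the two parentheses of each vertex $v$. Two vertices are comparable in $T'$ exactly when their intervals $[\ell,r]$ intersect.

Let $H'=\cl(T')$ and $\Gamma=E(H)\sd E(H')$. Summing depths gives $|E(H)|$ and $|E(H')|$. Testing each pair of $F$ in both forests gives $|F\cap\Gamma|$. Moreover,
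\[
|\Gamma|=|E(H')|-|E(H)|+2d,\qquad\text{where } d=|E(H)\sm E(H')|.
\]
By~\eqref{eq:cost}, it remains to compute $d$. If $\cost(T')\le k$, then $d\le|\Gamma|\le|F|+k\le51k$.

Traverse $T$ depth first. Keep the proper ancestors in $T$ of the current vertex $v$ in two doubly linked lists, one sorted by $r$ and the other by $\ell$. To insert a vertex, guess its predecessor, and check with a flag that the predecessor is in the list and with two comparisons that the position is correct. Insertions and deletions thus take $O(1)$ steps.

A proper ancestor $u$ of $v$ in $T$ is non-adjacent to $v$ in $H'$ exactly when $r(u)<\ell(v)$ or $\ell(u)>r(v)$. These two conditions are exclusive. They define a prefix of the first list and a suffix of the second, which can be scanned in time proportional to their lengths, plus a constant. The verifier counts these pairs over all $v$, and rejects as soon as the count exceeds $51k$. Otherwise it obtains $d$ within $O(k)$ steps, and accepts if and only if $\cost(T')\le k$.
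\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
We turn the verifier into a Boolean circuit by the classical method of sorting its memory accesses~\cite{GS}. The program first writes its input, which is hard-wired, and initializes the $O(k)$ cells that it uses. By adding dummy accesses, we may assume that every step accesses memory once.

The guessed words and the values returned by reads are inputs of the circuit. Given these, $O(\log k)$ gates simulate one step and produce a record
\[
(\text{address},\ \text{time},\ \text{read or write},\ \text{value}).
\]
The $O(k)$ records are passed through a permutation network with $O(k\log k)$ switches~\cite{Wak}, whose settings are further inputs. Each switch takes $O(\log k)$ gates. The circuit checks three things: the permuted records are sorted by address and then by time; each read immediately follows a record with the same address and value; and the run accepts.

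The first two checks can be passed exactly when every read returns the last value written to its address. So the circuit is satisfiable if and only if $\opt(G)\le k$. It has $O(k\log^2k)$ gates of fan-in at most two. Introducing one variable per gate gives an equisatisfiable $3$-CNF formula with $O(k\log^2k)$ clauses, to which we apply Proposition~\ref{prop:sat}. All of this takes polynomial time.
\end{proof}

\paragraph*{Lower bounds}
Known hardness results show that little room is left.

\begin{proposition}\label{prop:lower}
Under ETH, \TPE{} has no kernel with $o(k)$ vertices and none with $o(k)$ edges. Unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$, for no $\varepsilon>0$ can its instances be mapped in polynomial time to equivalent instances of any language with $O(k^{1-\varepsilon})$ bits.
\end{proposition}

\begin{proof}
A nonempty trivially perfect graph is disconnected or has a universal vertex. Dynamic programming over vertex subsets therefore computes $\opt$ on $r$ vertices in time $3^rr^{O(1)}$. Together with Proposition~\ref{prop:sat}, a kernel with $o(k)$ vertices would decide $3$-CNF formulas with $s$ clauses in time $2^{o(s)}$, contradicting ETH~\cite{IPZ}. A kernel with $o(k)$ edges has $o(k)$ vertices once isolated vertices are removed.

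A $3$-CNF formula on $r$ variables has $O(r^3)$ distinct clauses, so Proposition~\ref{prop:sat} gives $k=O(r^3)$. A compression to $O(k^{1-\varepsilon})$ bits would thus use $O(r^{3-3\varepsilon})$ bits. Dell and van Melkebeek~\cite{DvM} proved that such a compression of $3$-SAT implies $\mathrm{NP}\subseteq\mathrm{coNP/poly}$.
\end{proof}

\section{The deletion and completion variants}\label{sec:variants}

The exchanges of Section~\ref{sec:rule} use both additions and deletions, so they do not apply when only one operation is allowed. The approximation algorithm still lowers the size bound implied by Theorem~\ref{thm:old} from $O(k^4)$ bits to $O(k^2)$ bits.

\begin{corollary}
\textsc{Trivially Perfect Deletion} and \textsc{Trivially Perfect Completion} have proper kernels whose output can be encoded in polynomial time with $O(k^2)$ bits.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:old}, and then Theorem~\ref{thm:approx} to the reduced graph. A deletion set or a completion set is an editing, so the instance is negative if the forest obtained has cost above $50k$. Otherwise, Observation~\ref{obs:encode} gives $O(k^2+k\log k)$ bits.
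\end{proof}

\section{Conclusion}\label{sec:conclusion}

\TPE{} has kernels of size $k^{1+o(1)}$, whether one counts vertices, edges or bits, and the exponent is optimal under standard assumptions. Combining Theorem~\ref{thm:linear} with the dynamic program from Proposition~\ref{prop:lower} also decides the problem in time $O(n+m)+2^{O(k)}$. It is thus truly linear fixed-parameter tractable in the sense of Bumpus et al.~\cite{Bum}.

We have not been able to reach $O(k)$ edges, and we do not know whether a \emph{proper} kernel can have a near-linear number of edges. We also made no effort to optimize the constant $3200$. Finally, it is natural to ask whether Theorems~\ref{thm:linear} and~\ref{thm:sparse} hold for the deletion variant.

\end{document}
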